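\documentclass[a4paper,10pt]{article}
\usepackage[textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\E}{\mathbf{E}C_2}
\newcommand{\Et}{\widetilde{\mathbf{E}}C_2}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{A short computation of the Bredon motivic cohomology\\ of the real numbers}
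\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng and Voineagu showed that Betti realization embeds the mod $2$ Bredon motivic cohomology ring of $\R$ in the $RO(C_2\times C_2)$-graded cohomology of a point, and they determined the Borel motivic cohomology ring. We give a short proof of these theorems. The only cohomology rings it takes as known are Voevodsky's ring $H^{*,*}(\R,\Z/2)$ and Stong's ring of a point for the group $C_2$. The proof also gives the dimension of the cokernel of realization in all total weights $\geq -1$, and it extends to real closed fields without a rigidity theorem.

\medskip\noindent
\textbf{Mathematics Subject Classification.} Primary: 14F42, 55P91. Secondary: 55N91.
\end{abstract}

\tableofcontents

\section{Introduction}

Betti realization ties motivic homotopy theory over $\R$ to equivariant topology. The basic example is the mod $2$ motivic cohomology of $\R$, which realizes to the positive cone in the $RO(C_2)$-graded cohomology of a point. For varieties with an involution, Heller, Voineagu and {\O}stv{\ae}r constructed Bredon motivic cohomology \cite{HVO0,HVO1} and computed its coefficient ring over $\CC$ \cite{HVO2}. Over $\R$ the involution and complex conjugation generate a Klein four-group $K$. Deng and Voineagu \cite{DV1} proved that the coefficient ring then embeds in the $RO(K)$-graded cohomology of a point.

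Their proof rests on several substantial computations. It uses the Holler--Kriz Poincar\'e series for $K$ \cite{HoK}, the multiplicative results of Ellis-Bloor \cite{EB}, a splitting of motivic complexes due to Nie \cite{Nie}, and the cohomology of the motivic and equivariant classifying spaces of $C_2$ \cite{Voe2,HuK,Kr}. Injectivity in negative total weight also uses the cohomology ring of the universal space $E_{\Sigma_2}C_2$, which is computed in the companion paper \cite{DV2} and again in \cite{GK}. The proof below uses none of these. We first list the facts that it does use.

\subsection{Equivariant motivic homotopy theory}

Let $k$ be a field of characteristic zero. We work in the stable category $\SH^{C_2}(k)$ of \cite{HVO1}. Let $\A(n\sigma)$ be affine $n$-space with the involution $z\mapsto -z$, and put
\[
W_n=\A(n\sigma)\setminus\{0\},\qquad W=W_1,\qquad \E=\operatorname{colim}_nW_n .
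\]
There are cofiber sequences
\begin{gather}
C_{2+}\to S^0\to S^\sigma,\label{cof1}\\
W_{n+}\to S^0\to T^{n\sigma},\label{cof2}\\
(\E)_+\to S^0\to \Et .\label{cof3}
\end{gather}
The objects $S^\sigma$, $T=\A^1/\Gm$ and $T^\sigma$ are invertible, and the spheres are indexed so that
\[
S^{a+p\sigma,b+q\sigma}=S^{a-2b}\wedge S^{(p-2q)\sigma}\wedge T^b\wedge T^{q\sigma}.
\]
We call $b+q\sigma$ the \emph{weight} and $b+q$ the \emph{total weight}. A bidegree with $p=q=0$ is an \emph{integer bidegree}. Smashing with $C_{2+}$ untwists any action, so
\begin{equation}\label{untwist}
C_{2+}\wedge S^{a+p\sigma,b+q\sigma}\simeq C_{2+}\wedge S^{a+p,b+q}.
\end{equation}
The maps $S^0\to S^\sigma$ and $S^0\to T^\sigma$ become equivalences after smashing with $\Et$ \cite[Proposition 2.9]{HVO1}.

\subsection{Bredon motivic cohomology}

For a spectrum $F\in\SH^{C_2}(k)$ write $F^{a+p\sigma,b+q\sigma}(X)=[X_+,S^{a+p\sigma,b+q\sigma}\wedge F]$. We omit $X$ when it is a point. Let $\sM$ be the spectrum of Bredon motivic cohomology with $\Z/2$-coefficients, so that $\sM^{\star,\star}$ is the commutative ring $H^{\star,\star}_{C_2}(k,\Z/2)$. We use three foundational properties.

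\begin{itemize}
\item[(M1)] \cite[Section 3]{HVO1} Let $X$ be a smooth quasi-projective $C_2$-scheme. If the action is trivial, $\sM^{a,b}(X)$ is ordinary motivic cohomology. If the action is free, the quotient map induces an isomorphism $\sM^{a,b}(X/C_2)\cong \sM^{a,b}(X)$.
\item[(M2)] \cite[Theorem 5.4]{HVO1} The Borel ring $\sM^{\star,\star}(\E)$ has a unit $\kappa_2$ of bidegree $(2\sigma-2,\sigma-1)$.
\item[(M3)] \cite[Appendix A]{HVO1} Let $K=C_2\times\Sigma_2$, where $\Sigma_2$ acts by complex conjugation. Taking complex points gives an exact, sum-preserving, symmetric monoidal functor $\Re\colon\SH^{C_2}(\R)\to\SH^K$. It takes the ring spectrum $\sM$ to $H\underline{\Z/2}$, and
\[
\Re(S^{a+p\sigma,b+q\sigma})=S^{a-b+(p-q)\sigma+b\epsilon+q\gamma}.
\]
Here $\sigma$ and $\epsilon$ are the sign representations of $C_2$ and $\Sigma_2$, and $\gamma=\sigma\otimes\epsilon$.
\end{itemize}

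Unless stated otherwise, $k=\R$. Let $\sH$ be the image of $H\underline{\Z/2}$ under the right adjoint of $\Re$. It represents topological Bredon cohomology with motivic indexing:
\[
\sH^{a+p\sigma,b+q\sigma}(X)=H_K^{a-b+(p-q)\sigma+b\epsilon+q\gamma}(X(\CC)).
\]
The realization homomorphism $\Re\colon\sM^{\star,\star}(X)\to\sH^{\star,\star}(X)$ is a ring map, induced by a map of spectra $\sM\to\sH$. Let $\sC$ be the cofiber of this map. The realization of $\E$ is the space denoted $E_{\Sigma_2}C_2$.

\subsection{\texorpdfstring{$RO(C_2)$}{RO(C2)}-graded Bredon cohomology of a point}

We need three more standard facts.

\begin{itemize}
\item[(T1)] If $N\leq K$, $X$ is a $K$-CW complex and $V\in RO(K/N)$, then the natural map $H^V_{K/N}(X/N)\to H^V_K(X)$ is bijective. For integer $V$ both sides are the singular cohomology of $X/K$, and the general case follows by induction over the cells of $S^{-V}$.
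\item[(T2)] (Stong; see \cite[Proposition 6.2]{HuK}.) One has
\[
H^\star_{C_2}(\pt)=\Z/2[x,y]\oplus\Z/2\Big\{\frac{\theta}{x^ny^m}\Big\}_{n,m\geq0},
\qquad |x|=\sigma,\quad |y|=\sigma-1,\quad |\theta|=2-2\sigma .
\]
The class $x$ is the Euler class and $y$ restricts to $1$ on the trivial group. Every element of the second summand, the negative cone, is killed by a power of $x$.
\end{itemize}
By (T1), inflation along $\sigma$, $\epsilon$ and $\gamma$ gives three copies of this ring in $H_K^\star(\pt)$. We mark their elements with the subscripts $1$, $2$ and $3$ respectively. The first copy is denoted $\MM$.
\begin{itemize}
\item[(V)] (Voevodsky \cite{Voe1}.) For a real closed field $k$ one has $H^{*,*}(k,\Z/2)=\Z/2[\rho,\tau]$, where $\rho$ and $\tau$ are the classes of $-1$ in bidegrees $(1,1)$ and $(0,1)$. Over $\R$, realization sends $\rho$ to $x_2$ and $\tau$ to $y_2$; see \cite[Section 2]{DI}.
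\end{itemize}
Realization commutes with forgetting the $C_2$-action, so (V) describes $\sM^{*,*}\to\sH^{*,*}$. This map is bijective in weights $w\geq0$. It is also bijective in weight $-1$, because both sides vanish there. Hence
\begin{equation}\label{start}
\sC^{*,w}=0\quad\text{for all } w\geq-1 .
\end{equation}

\subsection{Our Results}

The following three theorems contain \cite[Theorems 1.9--1.11]{DV1}.

\begin{theorem}\label{thmA}
The realization
\[
H^{a+p\sigma,b+q\sigma}_{C_2}(\R,\Z/2)\to H_K^{a-b+(p-q)\sigma+b\epsilon+q\gamma}(\pt)
\]
is injective for all $a,p,b,q$. If $b+q\geq-1$, it is bijective unless $2b+3\leq a\leq0$, and in that case its cokernel has dimension $\min(a-2b-2,\,1-a)$.
\end{theorem}

In particular, for $b+q\geq-1$ it is bijective whenever $b\geq-1$ or $a\leq 2b+2$.

\begin{theorem}\label{thmB}
There is a ring isomorphism
\[
H^{\star,\star}_{C_2}(\E,\Z/2)\cong\MM[x_3,y_3,\kappa_2^{\pm1}],\qquad |x_3|=(\sigma,\sigma),\quad |y_3|=(\sigma-1,\sigma).
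\]
Realization embeds this ring in $H^\star_K(E_{\Sigma_2}C_2)$. In a bidegree $(a+p\sigma,b+q\sigma)$ with $b+q\geq0$, the cokernel has dimension $\max(0,\,a-2b-2)$.
\end{theorem}

As in \cite{DV1}, put
\[
R=\bigoplus_{b\geq0,\ b+q\geq0}\sM^{\star,b+q\sigma},\qquad
NC=\bigoplus_{b\geq0,\ b+q<0}\sM^{\star,b+q\sigma}.
\]
Theorem \ref{thmA} identifies $R$ with the corresponding part of $H_K^\star(\pt)$, and $\sM^{\star,0}$ with $\MM$.

\begin{theorem}\label{thmC}
The class $\kappa_2$ lifts uniquely to $H^{\star,\star}_{C_2}(\R,\Z/2)$. If $(R,\kappa_2)$ denotes the subring generated by $R$ and this lift, then
\[
H^{\star,\star}_{C_2}(\R,\Z/2)=(R,\kappa_2)\oplus NC
\]
as $\MM$-modules, and $NC\cdot NC=0$. Realization identifies this ring with a proper subring of $H^\star_K(\pt)$, and gives a commutative square of injective ring maps
\[
\begin{tikzcd}
H^{*,*}(\R,\Z/2)\ar[r,"\Re"]\ar[d]&H^\star_{\Sigma_2}(\pt)\ar[d]\\
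H^{\star,\star}_{C_2}(\R,\Z/2)\ar[r,"\Re"]&H^\star_K(\pt).
\end{tikzcd}
\]
\end{theorem}

We also recover the basis and module structure of $NC$ (Proposition \ref{basis}) and the extension to real closed fields (Theorem \ref{closed}), both from \cite{DV1}. We do not reprove the finer description by generators and relations given in \cite{DV2}.

The proof has two steps, shown in Figure \ref{fig}. First, the sign line bundle is trivial over $W$, and $W/C_2=\Gm$. This lets us change $q$ by one at a time without changing the cohomology of $\sC$, so \eqref{start} shows that realization is bijective for $b\geq-1$, $b+q\geq-1$. Second, this region contains the half-line $b+q=-1$, $b\geq0$, one step beyond the region $b\geq0$, $b+q\geq0$ of \cite{DV1}. Both remaining cases of injectivity follow from that half-line by multiplying with the Euler class $e$ of $T^\sigma$.

\begin{figure}[ht]
\centering
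\begin{tikzpicture}[scale=0.5]
\fill[blue!10] (-1,0)--(-1,5)--(5,5)--(5,-5)--(4,-5)--cycle;
\draw[->,gray] (-5,0)--(5.4,0) node[right,black]{$b$};
\draw[->,gray] (0,-5)--(0,5.4) node[above,black]{$q$};
\draw[very thick] (-1,5)--(-1,0)--(4,-5);
\node at (2.7,2.5) {$\Re$ bijective};
\node at (-2.7,-2.5) {$\sM^{\star,b+q\sigma}=0$};
\draw[->,thick] (1,-4.8)--(1,-2) node[midway,right]{$e$};
\draw[->,thick] (-4,5)--(0,1) node[pos=0.35,below left]{$\kappa_2^{-1}$};
\fill (0,-1) circle(4pt);
\end{tikzpicture}
\caption{The plane of weights. Powers of $e$ move classes of negative total weight to the edge of the shaded region. Borel classes are moved to the axis $b=0$, where the vanishing of both theories in the marked weight $-\sigma$ gives injectivity.}
\label{fig}
\end{figure}

Several ingredients come from earlier work. Induction on $p$ using \eqref{cof1} appears in \cite{HVO2,DV1}. The sequences \eqref{cof2} are from \cite{HVO1}. They are used for all $n$ in \cite[Section 4]{DV1}, together with the known cohomology of $W_n/C_2$; our induction needs only $n=1$. The vanishing ranges in Lemma \ref{isotropy} are those of \cite[Section 2]{HVO2}. Computing the Borel ring by moving to $b=0$ is the idea of \cite[Section 5]{DV1}. We prove what we use from \cite{HVO2,DV1}.

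Section \ref{s2} contains the one computation for the group $K$ that we need. Section \ref{s3} carries out the first step, and Sections \ref{s4} and \ref{s5} the second. Section \ref{s6} assembles the results.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item[$\cdot$] Coefficients are $\Z/2$, or the constant Mackey functor $\underline{\Z/2}$. Dimensions are taken over $\Z/2$.
\item[$\cdot$] An index $*$ ranges over the integers and an index $\star$ over virtual representations.
\item[$\cdot$] $\widetilde F^{\star,\star}$ is the reduced theory of $F$. The schemes $\A^1$ and $\Gm$ carry the trivial action.
\end{itemize}

\section{\texorpdfstring{$RO(C_2\times\Sigma_2)$}{RO(C2 x S2)}-graded Bredon cohomology of a point}\label{s2}

We only need degrees involving two of the three nontrivial characters. The result is known \cite{HoK,EB}, and has a direct proof.

\begin{proposition}\label{poly}
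Let $\lambda$ be $\sigma$ or $\epsilon$, and put $N_q=H_K^{*+*\lambda+q\gamma}(\pt)$. Then $\bigoplus_{q\geq0}N_q$ is the polynomial ring $N_0[x_3,y_3]$.
\end{proposition}

\begin{proof}
Let $\Delta=\ker\gamma$. The cofiber sequence $K/\Delta_+\to S^0\to S^\gamma$ gives a long exact sequence
\[
\cdots\to N_{q-1}\xrightarrow{x_3}N_q\xrightarrow{\mathrm{res}}H^\star_\Delta(\pt)\to\cdots .
\]
Since $\Delta\to K/\ker\lambda$ is an isomorphism, $\mathrm{res}$ is bijective on $N_0$ by (T1). Also $\mathrm{res}(y_3)=1$. So for $q\geq1$ the composite $N_0\xrightarrow{y_3^q}N_q\to H_\Delta^\star(\pt)$ is bijective. The sequence therefore splits, and $(x_3,y_3^q)\colon N_{q-1}\oplus N_0\to N_q$ is an isomorphism. Induct on $q$.
\end{proof}

\section{The case \texorpdfstring{$b+q\geq-1$}{b+q>=-1}}\label{s3}

Call $F\in\SH^{C_2}(k)$ \emph{admissible} if the two quotient maps
\[
C_2\to\pt\qquad\text{and}\qquad W\to\Gm,\quad z\mapsto z^2,
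\]
induce isomorphisms on $F$-cohomology in integer bidegrees. The spectrum $\sM$ is admissible by (M1), and $\sH$ is admissible by (T1) with $N=C_2$. By the five lemma, the cofiber of a map of admissible spectra is admissible. In particular $\sC$ is admissible.

\begin{lemma}\label{key}
Let $F$ be admissible, and let $J$ be an interval of integers such that $F^{*,w}=0$ for all $w\in J$. Fix $a,b\in\Z$. Then the groups
\[
F^{a+p\sigma,b+q\sigma},\qquad p\in\Z,\quad b+q\in J,
\]
are all isomorphic. If $b\in J$, they are zero.
\end{lemma}

\begin{proof}
Let $w=b+q\in J$. By \eqref{untwist} and admissibility, for all $m$ and $p$ we have
\[
F^{m+p\sigma,b+q\sigma}(C_2)\cong F^{m+p,w}(C_2)\cong F^{m+p,w}=0 .
\]
So \eqref{cof1} gives $F^{a+(p-1)\sigma,b+q\sigma}\cong F^{a+p\sigma,b+q\sigma}$, and the group does not depend on $p$.

Suppose that $w-1\in J$ as well. The map $(z,v)\mapsto(z,zv)$ is an isomorphism $W\times\A(\sigma)\to W\times\A^1$ of equivariant line bundles over $W$. On Thom spaces it gives $W_+\wedge T^\sigma\simeq W_+\wedge T$. Since $T$ and $T^\sigma$ are invertible, $W_+\wedge T^{-q\sigma}\simeq W_+\wedge T^{-q}$ for every $q\in\Z$. Using admissibility and the stable splitting $(\Gm)_+\simeq S^0\vee S^{1,1}$, we get for all $m$
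\[
F^{m+2q\sigma,b+q\sigma}(W)\cong F^{m+2q,w}(W)\cong F^{m+2q,w}(\Gm)\cong F^{m+2q,w}\oplus F^{m+2q-1,w-1}=0 .
\]
So \eqref{cof2} with $n=1$ gives $F^{a+(2q-2)\sigma,b+(q-1)\sigma}\cong F^{a+2q\sigma,b+q\sigma}$, and the group does not depend on $q$ either. If $b\in J$, take $p=q=0$.
\end{proof}

\begin{proposition}\label{range}
In bidegree $(a+p\sigma,b+q\sigma)$ the following hold.
\begin{enumerate}
\item[(1)] If $b\geq-1$ and $b+q\geq-1$, then $\Re\colon\sM^{a+p\sigma,b+q\sigma}\to\sH^{a+p\sigma,b+q\sigma}$ is bijective.
\item[(2)] If $b<0$ and $b+q<0$, then $\sM^{a+p\sigma,b+q\sigma}=0$.
\item[(3)] If $b+q\geq-1$, then $\dim\sC^{a+p\sigma,b+q\sigma}=\max\big(0,\min(a-2b-2,\,1-a)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{start}, Lemma \ref{key} applies to $F=\sC$ and $J=[-1,\infty)$. It gives $\sC^{\star,b+q\sigma}=0$ in the range of (1). This proves (1), and also (3) for $b\geq-1$. For (2), apply the lemma to $F=\sM$ and $J=(-\infty,-1]$.

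It remains to prove (3) for $b\leq-2$. By the lemma we may take $p=q=-b-1$. The motivic groups of this weight vanish by (2), so the group in question is $H_K^{a-b+b\epsilon+q\gamma}(\pt)$. By Proposition \ref{poly} with $\lambda=\epsilon$, it has the basis
\[
\frac{\theta_2}{x_2^{q-1-m}y_2^{m}}\,x_3^ny_3^{q-n},\qquad 0\leq m\leq q-1,\quad 0\leq n\leq q,\quad m+n=d,
\]
where $d=a-2b-3$. The number of such pairs $(m,n)$ is $\max(0,\min(d+1,\,2q-d))$, and $2q-d=1-a$.
\end{proof}

\section{The case \texorpdfstring{$b+q<0$}{b+q<0}}\label{s4}

For $F=\sM$ or $\sH$, the sequence \eqref{cof3} gives a long exact sequence of $\sM^{\star,\star}$-modules
\begin{equation}\label{les}
\cdots\to\widetilde F^{\star,\star}(\Et)\xrightarrow{j}F^{\star,\star}\to F^{\star,\star}(\E)\xrightarrow{\delta}\widetilde F^{\star+1,\star}(\Et)\to\cdots .
\end{equation}
Let $x_1\in\sM^{\sigma,0}$ and $e\in\sM^{2\sigma,\sigma}$ be the classes of $S^0\to S^\sigma$ and $S^0\to T^\sigma$. They realize to the Euler classes $x_1$ and $x_1x_3$. Both act bijectively on $\widetilde F^{\star,\star}(\Et)$, so we have isomorphisms
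\begin{equation}\label{per}
x_1^{p-2q}e^q\colon\widetilde F^{a,b}(\Et)\xrightarrow{\ \cong\ }\widetilde F^{a+p\sigma,b+q\sigma}(\Et).
\end{equation}

\begin{lemma}\label{isotropy}
Let $F=\sM$.
\begin{enumerate}
\item[(1)] The map $j$ is zero in integer bidegrees. In any bidegree, its image is killed by a power of $x_1e$.
\item[(2)] If $b\leq0$, then $\sM^{\star,b+q\sigma}\to\sM^{\star,b+q\sigma}(\E)$ is bijective.
\item[(3)] If $b+q<0$, then $\sM^{\star,b+q\sigma}(\E)=0$, and so $j$ is bijective in weight $b+q\sigma$.
\end{enumerate}
In particular, $\sM^{\star,b+q\sigma}=0$ if $b\leq0$ and $b+q<0$.
\end{lemma}

\begin{proof}
(1) The orbit $\{\pm1\}\subset W$ gives a map $C_2\to\E$. The composite $\sM^{*,*}\to\sM^{*,*}(\E)\to\sM^{*,*}(C_2)$ is bijective by (M1), so $j=0$ in integer bidegrees. If $\beta$ has integer bidegree and $n\geq\max(0,2q-p,-q)$, then
\[
(x_1e)^n\,j(x_1^{p-2q}e^q\beta)=x_1^{n+p-2q}e^{n+q}\,j(\beta)=0 .
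\]
By \eqref{per} this proves the second claim.

(2) In weights $b\leq0$ a smooth connected variety has the motivic cohomology of a point \cite[Lectures 3 and 4]{MVW}. Apply this to $W_n/C_2$. By (M1), $\sM^{*,b}\to\sM^{*,b}(W_n)$ is bijective for every $n\geq1$. By the Milnor sequence, so is $\sM^{*,b}\to\sM^{*,b}(\E)$. Hence $\widetilde\sM^{*,b}(\Et)=0$, and \eqref{per} gives $\widetilde\sM^{\star,b+q\sigma}(\Et)=0$ for all $q$.

(3) Multiplication by the unit $\kappa_2$ lowers $b$ and preserves $b+q$. So to prove the vanishing we may assume $b<0$. It then follows from (2) and Proposition \ref{range}(2).
\end{proof}

\begin{proposition}\label{negative}
Realization is injective on $\sM^{\star,b+q\sigma}$ if $b+q<0$. Moreover $NC\cdot NC=0$.
\end{proposition}

\begin{proof}
We may assume $b\geq1$, since otherwise the source is zero. Put $n=-1-b-q\geq0$. By Lemma \ref{isotropy}(3), the map
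\[
e^n\colon\sM^{\star,b+q\sigma}\to\sM^{\star,b-(b+1)\sigma}
\]
is identified with multiplication by $e^n$ on the cohomology of $\Et$, so it is bijective. Realization is injective on its target by Proposition \ref{range}(1). If $\Re(\alpha)=0$, then $\Re(e^n\alpha)=0$, and therefore $\alpha=0$.

Any two classes $\alpha,\alpha'\in NC$ lie in the image of $j$. So $\alpha$ is killed by some power of $x_1e$, while $\alpha'$ is divisible by every power of $x_1e$. Hence $\alpha\alpha'=0$.
\end{proof}

\section{Bredon motivic cohomology of \texorpdfstring{$\E$}{EC2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thmB}]
Multiplication by the units $\kappa_2^b$ and $\Re(\kappa_2)^b$ identifies the realization map of $\E$ in bidegree $(a+p\sigma,b+q\sigma)$ with the one in bidegree $(a-2b+(p+2b)\sigma,(b+q)\sigma)$. It also shows that $\sM^{\star,\star}(\E)$ is the Laurent polynomial ring in $\kappa_2$ over its subring $b=0$. So it suffices to treat the weights $q\sigma$.

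For $q<0$ we have $\sM^{\star,q\sigma}(\E)=0$ by Lemma \ref{isotropy}(3). For $q\geq0$, Lemma \ref{isotropy}(2) and Proposition \ref{range}(1) give multiplicative isomorphisms
\[
\sM^{\star,q\sigma}(\E)\xleftarrow{\ \cong\ }\sM^{\star,q\sigma}\xrightarrow{\ \cong\ }\sH^{\star,q\sigma}.
\]
By Proposition \ref{poly} with $\lambda=\sigma$, the sum of the right-hand groups over $q\geq 0$ is $\MM[x_3,y_3]$. This gives the ring structure.

Under these isomorphisms the realization map of $\E$ becomes the map $\sH^{\star,q\sigma}\to\sH^{\star,q\sigma}(\E)$ of \eqref{les}. Now
\[
\sH^{\star,-\sigma}\cong\sM^{\star,-\sigma}=0
\]
by Proposition \ref{range}(1) and Lemma \ref{isotropy}. For $q\geq0$, every class in $\widetilde\sH^{\star,q\sigma}(\Et)$ has the form $e^{q+1}\beta$ with $\beta$ of weight $-\sigma$, and $j(e^{q+1}\beta)=e^{q+1}j(\beta)=0$. So \eqref{les} and \eqref{per} give a short exact sequence
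\[
0\to\sM^{a+p\sigma,q\sigma}(\E)\xrightarrow{\Re}\sH^{a+p\sigma,q\sigma}(\E)\to\widetilde\sH^{a+1,0}(\Et)\to0 .
\]
By (T1), the last term is the reduced singular cohomology in degree $a+1$ of
\[
(S^{\infty\sigma}\wedge S^{\infty\gamma})/K\simeq\Sigma\R P^\infty\wedge\Sigma\R P^\infty .
\]
By the K\"unneth formula its dimension is $\max(0,a-2)$.
\end{proof}

\begin{corollary}\label{left}
Realization is injective on $\sM^{\star,b+q\sigma}$ if $b\leq0$.
\end{corollary}

\begin{proof}
In these weights the composite $\sM^{\star,\star}\to\sM^{\star,\star}(\E)\to\sH^{\star,\star}(\E)$ is injective by Lemma \ref{isotropy}(2) and Theorem \ref{thmB}. It factors through $\Re\colon\sM^{\star,\star}\to\sH^{\star,\star}$.
\end{proof}

\section{Bredon motivic cohomology of the real numbers}\label{s6}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{range}(1), Proposition \ref{negative} and Corollary \ref{left} together give injectivity in every weight. The cokernel is therefore $\sC^{\star,\star}$, and Proposition \ref{range}(3) gives its dimension.
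\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{isotropy}(2), $\kappa_2$ lifts uniquely, and
\[
\sM^{\star,b+q\sigma}=\kappa_2^{-b}\,\sM^{\star,(b+q)\sigma}\qquad\text{for } b<0 .
\]
So the subring of classes of total weight $\geq0$ is generated by $R$ and $\kappa_2$. The sum of the remaining weights is $NC$, by Proposition \ref{range}(2). Both summands are modules over $\MM=\sM^{\star,0}$, and $NC\cdot NC=0$ by Proposition \ref{negative}.

Realization is an injective ring map by Theorem \ref{thmA}. Its image does not contain $\theta_2\in\sH^{0,-2}$, because $\sM^{0,-2}=0$. Finally, by (M1) and (T1), the top row of the square is the part of the bottom row in integer bidegrees.
\end{proof}

\subsection{Generators of \texorpdfstring{$NC$}{NC}}

We now identify $\sM^{\star,\star}$ with its image under realization. Then $\sM^{*,*}=\Z/2[x_2,y_2]$ and $e=x_1x_3$, so $x_3$ also acts bijectively on $\widetilde\sM^{\star,\star}(\Et)$. Using $j$, we regard $NC$ as the part of $\widetilde\sM^{\star,\star}(\Et)$ of negative total weight. Following \cite[Section 5]{DV1}, consider the Borel classes
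\[
s=y_1x_3/\kappa_2\in\sM^{1,1}(\E),\qquad t=x_1x_3/\kappa_2\in\sM^{2,1}(\E).
\]

\begin{proposition}\label{basis}
A basis of $NC$ is given by the classes
\[
x_1^ix_3^qx_2^ny_2^m\,\delta(t^r),\qquad x_1^ix_3^qx_2^ny_2^m\,\delta(st^{r-1}),
\]
where $i\in\Z$, $n,m\geq0$, $r\geq1$ and $q<-(n+m+r)$. The negative cone of $\MM$ acts by zero. Moreover $y_1\delta(s)=0$, and for $r\geq1$
\[
y_1\delta(t^r)=x_1\delta(st^{r-1}),\qquad
y_1\delta(st^r)=x_1x_2\,\delta(st^{r-1})+x_1y_2\,\delta(t^r).
\]
\end{proposition}

\begin{proof}
We first derive two relations of \cite{EB}. By Lemma \ref{isotropy}(1), $x_2$ and $y_2$ are nonzero in the Borel ring. So $\kappa_2x_2$ and $\kappa_2y_2$ are nonzero elements of $\MM[x_3,y_3]$. For degree reasons $\kappa_2y_2=y_1y_3$, and $\kappa_2x_2$ is a linear combination of $x_1y_3$ and $y_1x_3$. On the subgroup $\ker\epsilon$ the class $x_2$ restricts to zero, while both monomials restrict to $xy\neq0$. Hence $\kappa_2x_2=x_1y_3+y_1x_3$. It follows that
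\begin{equation}\label{rel}
s^2=x_2s+y_2t,\qquad y_1t=x_1s,\qquad y_1s=x_1y_2+y_1x_2 .
\end{equation}

By Theorem \ref{thmB}, for $b\geq0$ the space $\sM^{*,b}(\E)$ has a basis of $(b+1)^2$ classes $\mu\nu/\kappa_2^b$. Here $\mu$ and $\nu$ are monomials of degree $b$ in $x_1,y_1$ and in $x_3,y_3$ respectively. So the ring $\sM^{*,*}(\E)$ is generated by its four basis elements of weight one, which are $t$, $s$, $s+x_2$ and $y_2$. By \eqref{rel} it is spanned over $\Z/2[x_2,y_2]$ by $1$ and the classes $t^r$, $st^{r-1}$ with $r\geq1$. A free module on these generators has dimension $(b+1)+b(b+1)=(b+1)^2$ in weight $b$, so they form a basis.

By Lemma \ref{isotropy}(1), $\delta$ identifies $\sM^{*,*}(\E)/\sM^{*,*}$ with $\widetilde\sM^{*+1,*}(\Et)$. Now \eqref{per} gives the stated basis of $NC$. The formulas for $y_1$ follow from \eqref{rel}, since $\delta$ is $\sM^{\star,\star}$-linear and kills the image of $\sM^{\star,\star}$. The negative cone acts by zero because it is $x_1$-power torsion and $x_1$ acts bijectively on $NC$.
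\end{proof}

\subsection{Real closed fields}

\begin{theorem}\label{closed}
For every real closed field $k$ there are ring isomorphisms
\[
H^{\star,\star}_{C_2}(k,\Z/2)\cong H^{\star,\star}_{C_2}(\R,\Z/2),\qquad
H^{\star,\star}_{C_2}((\E)_k,\Z/2)\cong H^{\star,\star}_{C_2}((\E)_\R,\Z/2).
\]
\end{theorem}

\begin{proof}
The field $k_0$ of real algebraic numbers embeds in every real closed field, including $\R$. So it suffices to compare $k_0$ with $k$. Let $f_*$ be right adjoint to base change $\SH^{C_2}(k_0)\to\SH^{C_2}(k)$. The spectrum $f_*\sM_k$ represents $X\mapsto H^{\star,\star}_{C_2}(X_k,\Z/2)$, so it is admissible. Base change of correspondences gives a ring map $\sM_{k_0}\to f_*\sM_k$. Its cofiber $F$ is admissible, and $F^{*,*}=0$ by (V). Lemma \ref{key} with $J=\Z$ gives $F^{\star,\star}=0$. Then $F^{\star,\star}(W_n)=0$ for all $n$ by \eqref{cof2}, and hence $F^{\star,\star}(\E)=0$.
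\end{proof}

\end{document}
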